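\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oR}{\overline{R}}
\newcommand{\Ex}{\mathbb{E}}

\title{A short proof of a bound on ordered Ramsey numbers of tripartite 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given ordered $3$-uniform hypergraphs $\cH$ and $\mathcal{G}$, let $\oR(\cH,\mathcal{G})$ be the least $N$ for which a blue ordered copy of $\cH$ or a red ordered copy of $\mathcal{G}$ appears whenever the triples of $\{1,\dots,N\}$ are colored red and blue.
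Balko and Vizer showed that if $\cH$ has $t$ vertices and maximum degree $d$, and $\cK^{(3)}_3(s)$ is the complete tripartite hypergraph whose classes are three intervals of size $s$, then $\oR(\cH,\cK^{(3)}_3(s)) \leq t\cdot 2^{O_d(s^{2-\varepsilon})}$ with $\varepsilon$ of order $1/d^2$.

We give a short self-contained proof of this theorem, with the better value $\varepsilon=1/(3d-2)$.
Instead of embedding $\cH$ vertex by vertex, we map all its vertices at random and show that each further hyperedge is blue with conditional probability bounded away from zero.
The only tools are the inequalities of H\"older and Jensen, and the proof works in every uniformity $k\geq 3$.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} of a $k$-uniform hypergraph $H$ is the least number of vertices of a complete $k$-uniform hypergraph that cannot be $2$-colored without creating a monochromatic copy of $H$.
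For $k=3$, the classical estimates of Erd\H{o}s, Hajnal, and Rado~\cite{ehr65} place the Ramsey number of the complete hypergraph on $n$ vertices between $2^{\Omega(n^2)}$ and $2^{2^{O(n)}}$.
Bounded degree makes these numbers linear in $n$; see~\cite{cfko08}.

In the ordered version of the problem~\cite{bckk20,clfs17}, every hypergraph comes with a linear order on its vertices, and copies have to respect this order.
For two such \emph{ordered $k$-uniform hypergraphs} $\cH$ and $\mathcal{G}$, the \emph{ordered Ramsey number} $\oR(\cH,\mathcal{G})$ is the least $N$ such that, however the $k$-element subsets of $\{1,\dots,N\}$ are colored red and blue, there is a blue copy of $\cH$ or a red copy of $\mathcal{G}$.
We abbreviate $\oR(\cH,\cH)$ to $\oR(\cH)$.

This note gives a simpler proof of the theorem of Balko and Vizer~\cite{bv22} on ordered Ramsey numbers of bounded-degree $3$-uniform hypergraphs versus complete tripartite ones.

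\subsection{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $A<B$ means that every vertex of $A$ comes before every vertex of $B$.
The ordered hypergraph $\cK^{(k)}_k(s)$ has $k$ classes $V_1<\dots<V_k$ of size $s$, and its hyperedges are all sets with exactly one vertex in each class.
The \emph{degree} of a vertex counts the hyperedges through it.
The \emph{interval chromatic number} of $\cH$ is the least number of intervals that partition its vertex set so that no hyperedge has two vertices in one interval.

\subsection{Previous results}

For ordered hypergraphs, bounded degree no longer gives a linear bound: monotone $3$-uniform paths already have exponential ordered Ramsey numbers~\cite{ms14}.
For ordered $3$-uniform hypergraphs $\cH$ with $n$ vertices and bounded interval chromatic number, a theorem of Conlon, Fox, and Sudakov~\cite{cfs11} yields $\oR(\cH)\leq 2^{O(n^2)}$, and random colorings show that this is sharp for $\cK^{(3)}_3(n)$.
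Balko and Vizer obtained a subquadratic exponent when one of the two hypergraphs has bounded degree.

\begin{theorem}[{\cite[Theorem~2]{bv22}}]
\label{thm-BV}
There is $c>0$, and for every $d$ there is $C=C(d)$, such that all positive integers $s$ and all ordered $3$-uniform hypergraphs $\cH$ with $t$ vertices and maximum degree $d$ satisfy
\[\oR(\cH,\cK^{(3)}_3(s)) \leq t\cdot 2^{Cs^{2-1/(1+cd^2)}}.\]
\end{theorem}

In the other direction, the left side is at least $2^{\Omega(s\log s)}$ when $\cH$ is the complete hypergraph on four vertices~\cite{bv22,foxHe21}.
Recently, Chen, He, Lin, and Liu~\cite{chll26} extended Theorem~\ref{thm-BV} to the wider class of weakly $d$-degenerate hypergraphs, and their proof gives the exponent $2-1/(12d+2)$.

Both proofs follow another paper of Conlon, Fox, and Sudakov~\cite{cfs12}.
They embed $\cH$ one vertex at a time, keeping a candidate set for each remaining vertex and a bi-dense graph for each remaining pair, with parameters that are updated after every step.
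Both also quote a lemma of~\cite{cfs12}, which finds a large complete tripartite hypergraph when almost all triangles of a graph are red.
The proof of that lemma takes two rounds of cleaning and four applications of estimates of K\H{o}v\'ari--S\'os--Tur\'an type.

\section{Our results}

We prove Theorem~\ref{thm-BV} in the following stronger form.

\begin{theorem}
\label{thm-main}
For every positive integer $d$, there is $C=C(d)$ such that all positive integers $s$ and all ordered $3$-uniform hypergraphs $\cH$ with $t$ vertices and maximum degree at most $d$ satisfy
\[\oR(\cH,\cK^{(3)}_3(s)) \leq t\cdot 2^{Cs^{2-1/(3d-2)}}.\]
\end{theorem}

As $3d-2\leq 1+d^2$, this gives Theorem~\ref{thm-BV} with $c=1$; the case $d=0$ is trivial.
In terms of the maximum degree, the exponent is also smaller than the one in~\cite{chll26}, but we do not treat weak degeneracy.

The proof consists of two lemmas, both proved in full.
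It keeps from~\cite{cfs12} the idea of measuring the blue density among the triangles of a graph, but it needs no candidate sets, no bi-density, and no cleaning.

Lemma~\ref{lem-embedding} replaces the embedding procedure by a single inequality, proved by induction on the number of hyperedges.
It combines the edge-by-edge proof of the counting lemma, as in~\cite{ls06}, with the induction that proves the Lov\'asz local lemma~\cite{el75}.
A related comparison of numbers of copies, one vertex at a time, was used within the regularity method by Cooley, Fountoulakis, K\"uhn, and Osthus~\cite{cfko08}.

Lemma~\ref{lem-density} replaces the quoted lemma of~\cite{cfs12}.
Its proof adapts Mubayi's recent proof~\cite{mubayi26} of Nikiforov's blow-up theorem~\cite{niki08}, which corresponds to the case when all triangles are red.
The random lists, the use of the H\"older inequality for box norms (see also~\cite{hatami09}), and the count of triangle patterns are taken from~\cite{mubayi26}.
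What we add is an exponential weight that allows for blue triangles.

An ordered $3$-uniform hypergraph with $n$ vertices and interval chromatic number $3$ is contained in $\cK^{(3)}_3(n)$.
So, as in~\cite{bv22}, a diagonal bound follows.

\begin{corollary}
For fixed $d\geq 1$, every ordered $3$-uniform hypergraph $\cH$ with $n$ vertices, maximum degree at most $d$, and interval chromatic number $3$ has $\oR(\cH)\leq 2^{O(n^{2-1/(3d-2)})}$.
\end{corollary}

Conlon, Fox, and Sudakov~\cite{cfs12} point out that their argument is limited to uniformity $3$.
The present one needs only a change of parameters to cover higher uniformities.

\begin{proposition}
\label{prop-uniform}
For all integers $k\geq 3$ and $d\geq 1$, there is $C=C(k,d)$ such that all positive integers $s$ and all ordered $k$-uniform hypergraphs $\cH$ with $t$ vertices and maximum degree at most $d$ satisfy
\[\oR(\cH,\cK^{(k)}_k(s)) \leq t\cdot 2^{Cs^{k-1-1/(kd-k+1)}}.\]
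\end{proposition}

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-main}

The argument gives an explicit bound with a free parameter.

\begin{theorem}
\label{thm-precise}
Let $d$ and $s$ be positive integers, and let $\rho\in(0,1/4)$ satisfy $\rho^{3d-2}\geq 3/(2s)$.
Every ordered $3$-uniform hypergraph $\cH$ with $t$ vertices and maximum degree at most $d$ has
\[\oR(\cH,\cK^{(3)}_3(s)) \leq t\cdot\left\lceil 3s^2(1-4\rho)^{-8s^2}\right\rceil.\]
\end{theorem}

Theorem~\ref{thm-main} follows by choosing $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $D=3d-2$ and $s_0=16^D$.
For $s\geq s_0$, take $\rho=2s^{-1/D}$, so that $\rho\leq 1/8$ and $\rho^D\geq 2/s$.
Since $1-z\geq 2^{-2z}$ for $z\in[0,1/2]$, Theorem~\ref{thm-precise} gives
\[\oR(\cH,\cK^{(3)}_3(s))\leq t\cdot 4s^2\cdot 2^{64\rho s^2}\leq t\cdot 2^{130s^{2-1/D}}.\]
The left side is nondecreasing in $s$, so $C=130s_0^2$ works for all $s\geq 1$.
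\end{proof}

To prove Theorem~\ref{thm-precise}, we need one definition.
Fix a red-blue coloring of the triples of an ordered set, and let $A<B<C$ be subsets of size $n$.
For a tripartite graph $G$ with parts $A,B,C$, let $\tau(G)n^3$ be the number of its triangles, and let $\beta(G)n^3$ be the number of its triangles whose vertex set is a blue triple.
We call $(A,B,C)$ \emph{$(\rho,\varepsilon)$-dense} if every such $G$ satisfies
\[\beta(G)\geq 2\rho\,\tau(G)-\varepsilon.\]
This is an additive version of the tri-density of~\cite{cfs12}.

\begin{lemma}
\label{lem-embedding}
Let $\cH$ be an ordered $3$-uniform hypergraph on $[t]$ with maximum degree at most $d$, where $d\geq 1$, and let $\rho\in(0,1)$.
Let $U_1<\dots<U_t$ be sets of size $n$ such that $(U_u,U_v,U_w)$ is $(\rho,\rho^{3d-2})$-dense whenever $u<v<w$.
Then there is a blue copy of $\cH$.
\end{lemma}

\begin{proof}
Choose $f(v)\in U_v$ uniformly and independently for all $v\in[t]$.
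The map $f$ is injective and preserves the order.
Say that a set $F\subseteq E(\cH)$ is \emph{blue} if $f$ maps each of its hyperedges to a blue triple, and let $P(F)$ be the probability of this event.
We show by induction on $|F|$ that
\begin{equation}
\label{eq-step}
P(F\cup\{e\})\geq\rho\,P(F)\qquad\text{for all } F\subseteq E(\cH) \text{ and } e\in E(\cH)\setminus F.
\end{equation}
As $P(\emptyset)=1$, this gives $P(E(\cH))\geq\rho^{|E(\cH)|}>0$ and proves the lemma.

Let $F_0$ consist of the hyperedges of $F$ that are disjoint from $e$.
Then $|F\setminus F_0|\leq 3d-3$.
Adding the hyperedges of $F\setminus F_0$ to $F_0$ one by one, we get from the induction hypothesis that
\begin{equation}
\label{eq-local}
P(F)\geq\rho^{3d-3}P(F_0).
\end{equation}
(If $F=F_0$, and in particular if $F=\emptyset$, no hypothesis is needed.)

Write $e=\{u,v,w\}$ and reveal $f$ outside $e$.
This decides whether $F_0$ is blue.
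Define a tripartite graph $G$ with parts $U_u,U_v,U_w$ as follows.
Join $x\in U_u$ to $y\in U_v$ if setting $f(u)=x$ and $f(v)=y$ makes blue all hyperedges of $F$ that avoid $w$, and treat the other two pairs of parts symmetrically.
Every hyperedge of $F$ avoids some vertex of $e$.
Hence $F$ is blue exactly when $f(e)$ is a triangle of $G$, and $F\cup\{e\}$ is blue exactly when this triangle is also a blue triple.
Averaging over the revealed values gives $P(F)=\Ex\,\tau(G)$ and $P(F\cup\{e\})=\Ex\,\beta(G)$.

If $F_0$ is blue, we use $\beta(G)\geq 2\rho\,\tau(G)-\rho^{3d-2}$.
If it is not, then $G$ has no edges and $\beta(G)=\tau(G)=0$.
Therefore
\[P(F\cup\{e\})\geq 2\rho\,P(F)-\rho^{3d-2}P(F_0)\geq\rho\,P(F),\]
where the second inequality is~\eqref{eq-local}.
This proves~\eqref{eq-step}.
\end{proof}

The second lemma shows that the absence of a red $\cK^{(3)}_3(s)$ forces the required density.

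\begin{lemma}
\label{lem-density}
Let $s$ be a positive integer, let $\rho\in(0,1/4)$, and let $A<B<C$ be sets of size $n\geq 3s^2(1-4\rho)^{-8s^2}$.
If there is no red copy of $\cK^{(3)}_3(s)$, then $(A,B,C)$ is $(\rho,\frac{3}{2s})$-dense.
\end{lemma}

\begin{proof}
Put $m=2s$.
Choose three lists $x_1,\dots,x_m\in A$, $y_1,\dots,y_m\in B$, and $z_1,\dots,z_m\in C$, with all entries uniform and independent.
For $J\subseteq[m]^3$, let $b(J)$ be the number of $(i,j,\ell)\in J$ for which $\{x_i,y_j,z_\ell\}$ is blue, and let $p(J)$ be the probability that $b(J)=0$.

If $b([m]^3)=0$, then some list has fewer than $s$ distinct entries, since there is no red $\cK^{(3)}_3(s)$.
This list lies in an $s$-element subset of its part, so
\begin{equation}
\label{eq-full}
p([m]^3)\leq 3\binom{n}{s}\left(\frac{s}{n}\right)^{2s}\leq\left(\frac{3s^2}{n}\right)^{s}\leq(1-4\rho)^{m^3}.
\end{equation}

Now fix any $J\subseteq[m]^3$, and put $J_i=\{(j,\ell)\colon(i,j,\ell)\in J\}$ and $J_{i,j}=\{\ell\colon(i,j,\ell)\in J\}$.
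Given the second and third lists, let $g_i$ be the proportion of vertices $x\in A$ such that $\{x,y_j,z_\ell\}$ is red for all $(j,\ell)\in J_i$.
By the independence of $x_1,\dots,x_m$ and H\"older's inequality,
\[p(J)=\Ex\prod_{i=1}^m g_i\leq\prod_{i=1}^m\left(\Ex\,g_i^m\right)^{1/m}=\prod_{i=1}^m p([m]\times J_i)^{1/m}.\]
Apply the same inequality to each factor in the second coordinate, and then in the third.
In the last step, each slice of $[m]^2\times J_{i,j}$ is either $[m]^2$ or empty, and $p(\emptyset)=1$.
With~\eqref{eq-full}, we get
\begin{equation}
\label{eq-box}
p(J)\leq\prod_{i,j}p([m]^2\times J_{i,j})^{1/m^2}\leq\prod_{(i,j,\ell)\in J}p([m]^3)^{1/m^3}\leq(1-4\rho)^{|J|}.
\end{equation}
Exactly $2^{|J|-b(J)}$ subsets $I$ of $J$ have $b(I)=0$.
Thus~\eqref{eq-box}, applied to these subsets, and the binomial theorem give
\begin{equation}
\label{eq-moment}
\Ex\,2^{-b(J)}=2^{-|J|}\sum_{I\subseteq J}p(I)\leq(1-2\rho)^{|J|}\leq 2^{-2\rho|J|}.
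\end{equation}

Finally, let $G$ be a tripartite graph with parts $A,B,C$, and let $T$ be the random set of all $(i,j,\ell)\in[m]^3$ such that $\{x_i,y_j,z_\ell\}$ is a triangle of $G$.
We have $\Ex\,|T|=\tau(G)m^3$ and $\Ex\,b(T)=\beta(G)m^3$.
The set $T$ is determined by which of the $3m^2$ pairs $x_iy_j$, $x_iz_\ell$, $y_jz_\ell$ are edges of $G$, so it always belongs to a fixed family $\mathcal{J}$ of at most $2^{3m^2}$ subsets of $[m]^3$.
By Jensen's inequality and~\eqref{eq-moment},
\[2^{(2\rho\tau(G)-\beta(G))m^3}\leq\Ex\,2^{2\rho|T|-b(T)}\leq\sum_{J\in\mathcal{J}}\Ex\,2^{2\rho|J|-b(J)}\leq 2^{3m^2}.\]
Hence $2\rho\,\tau(G)-\beta(G)\leq 3/m=3/(2s)$.
\end{proof}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm-precise}]
Let $n=\lceil 3s^2(1-4\rho)^{-8s^2}\rceil$, and color the triples of $[tn]$ with no red $\cK^{(3)}_3(s)$.
Split $[tn]$ into intervals $U_1<\dots<U_t$ of size $n$.
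By Lemma~\ref{lem-density} and the assumption $3/(2s)\leq\rho^{3d-2}$, any three of them are $(\rho,\rho^{3d-2})$-dense.
Lemma~\ref{lem-embedding} gives a blue copy of $\cH$.
\end{proof}

\section{Proof of Proposition~\ref{prop-uniform}}

We repeat Section~\ref{sec-main} with $k$ parts of size $n$ and with $D=k(d-1)+1$.
Now $G$ is a $k$-partite $(k-1)$-uniform hypergraph, and the role of triangles is played by the $k$-sets all of whose $(k-1)$-subsets lie in $G$.
The counts defining $\tau(G)$ and $\beta(G)$ are normalized by $n^k$.

In the proof of Lemma~\ref{lem-embedding}, we have $|F\setminus F_0|\leq D-1$.
For each $w\in e$, a choice of images for the vertices of $e\setminus\{w\}$ is put in $G$ if it makes blue all hyperedges of $F$ that avoid $w$.
The rest is unchanged, and it shows that $(\rho,\rho^D)$-density of any $k$ of the intervals gives a blue copy of $\cH$.

In the proof of Lemma~\ref{lem-density}, take $k$ lists of length $m=2s$ and $n=\lceil ks^2(1-4\rho)^{-2^ks^{k-1}}\rceil$.
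Then~\eqref{eq-full} becomes $p([m]^k)\leq(ks^2/n)^s\leq(1-4\rho)^{m^k}$.
Applying H\"older's inequality once in each of the $k$ coordinates gives $p(J)\leq(1-4\rho)^{|J|}$, and so~\eqref{eq-moment} holds for all $J\subseteq[m]^k$.
The set $T$ takes at most $2^{km^{k-1}}$ values.
Hence any $k$ of the intervals are $(\rho,k/m)$-dense if there is no red $\cK^{(k)}_k(s)$.

For $s\geq(8k)^D$, put $\rho=ks^{-1/D}$.
Then $\rho\leq 1/8$ and $\rho^D\geq k/m$, so
\[\oR(\cH,\cK^{(k)}_k(s))\leq tn\leq t\cdot 2ks^2\cdot 2^{2^{k+3}ks^{k-1-1/D}}.\]
Since $k-1-1/D\geq 1$, the factor $2ks^2$ can be absorbed into the exponent.
Smaller values of $s$ are covered by monotonicity, after increasing $C$.
\qed

\section{Open problems}

Theorem~\ref{thm-main} is still far from the lower bound $2^{\Omega(s\log s)}$, and Balko and Vizer~\cite{bv22} asked for the true order of growth.
We do not even know whether the exponent has to approach $2$ as $d$ grows.

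\begin{problem}
Is there an absolute constant $\varepsilon>0$ such that $\oR(\cH,\cK^{(3)}_3(s))\leq t\cdot 2^{O_d(s^{2-\varepsilon})}$ for all ordered $3$-uniform hypergraphs $\cH$ with $t$ vertices and maximum degree $d$?
\end{problem}

The maximum degree enters our argument only through~\eqref{eq-local}, and bounded weak degeneracy does not give this inequality.

\begin{problem}
Can the theorem of Chen, He, Lin, and Liu~\cite{chll26} on weakly degenerate hypergraphs also be proved one hyperedge at a time, and does it extend to higher uniformities?
\end{problem}

\end{document}
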